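\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
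\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cora}{Corollary 1}
\newtheorem*{corb}{Corollary 2}
\newtheorem*{exa}{Example 3}
\numberwithin{equation}{section}

\begin{document}

\title{Eisenstein newforms in weight 2: exact levels, quaternionic congruences, and central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Martin's theorems on Eisenstein congruences in squarefree level. Over a totally real field, we obtain congruent newforms of exact level with nonvanishing central value, together with a converse. Over $\Q$, we remove the quaternionic hypothesis from his $L$-value congruence and determine exactly when that hypothesis holds. It fails infinitely often for every $p\ge5$.
\end{abstract}

Mazur found cusp forms of weight 2 and prime level congruent to an Eisenstein series \cite{Mz1}, and related their twisted central values to class numbers \cite{Mz2}. Martin \cite{Ma} extended this to an order of level $\fN$ in a totally definite quaternion algebra over a totally real field $F$. When $p$ divides the mass of the order, he produces a congruent cusp form $f$ of level dividing $\fN$; see \cite{MW} for a refinement. When the order is maximal, $f$ is new, and it can be chosen with $L(1,f_K)\ne0$ for a given CM field $K$ with $p\nmid h_K$. He also proves a congruence for the central values, assuming that the quaternionic form attached to $f$ is congruent to a nonzero constant. He expected this assumption to be automatic \cite[Remark 2.4 and (3.3)]{Ma}.

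Here we obtain exact level and nonvanishing for Eichler orders of any squarefree level, and we settle the question about quaternionic forms over $\Q$.

Let $\fN=\fN_1\fN_2$ be squarefree, where the number of primes dividing $\fN_1$ has the parity of $[F:\Q]$. Put
\[ \mu=|\zeta_F(-1)|\prod_{\fq|\fN_1}(\Nm\fq-1)\prod_{\fq|\fN_2}(\Nm\fq+1). \]
Fix a prime $\fp$ of $\overline\Q$ above $p$. An \emph{Eisenstein newform of type} $(\fN_1,\fN_2)$ is a cuspidal newform of parallel weight 2, trivial character and level $\fN$ such that
\[ a_\ell\equiv \Nm\ell+1 \bmod\fp\quad(\ell\nmid\fN),\qquad a_\fq=1\quad(\fq|\fN_1),\qquad a_\fq=-1\quad(\fq|\fN_2). \]
The parity condition says that its root number is $+1$.

\begin{thma}
Suppose $[F(\zeta_p):F]>2$ and $p\nmid h_F$. An Eisenstein newform of type $(\fN_1,\fN_2)$ exists if and only if $p\mid\mu$ and $\Nm\fq\equiv-1\bmod p$ for all $\fq|\fN_2$.

Assume these conditions. Let $K/F$ be a CM extension with $p\nmid h_K$, in which no prime of $\fN_1$ splits and no prime of $\fN_2$ is inert. Then there is such a newform $f$ with $L(1,f_K)\neq0$.
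\end{thma}

For $\fN_2=1$, the existence and nonvanishing are in \cite{Ma,MW}, and the converse was expected in \cite[Remark 2.4]{Ma}. For $F=\Q$, necessity is due to Ribet. Ribet and Yoo \cite{Yo} proved existence in several cases, for instance when $N_1$ or $N_2$ is prime, and in general assuming a conjectural form of Ihara's lemma; see also \cite{WWE}. Those results do not address central values.

For the rest of the introduction, let $F=\Q$ and $p\nmid 6N$. Call an imaginary quadratic field \emph{admissible} if the primes of $N_1$ are inert in it and those of $N_2$ split. One form then works for all such fields.

\begin{cora}
If an Eisenstein newform of type $(N_1,N_2)$ exists, then there is one, $f$, such that $L(1,f_K)\ne0$ for every admissible $K$ with $p\nmid h_K$. There are infinitely many such $K$.
\end{cora}

Now let $f$ be any Eisenstein newform of type $(N_1,N_2)$. Let $O$ be the ring of integers of $\Q(f)_\fp$, with maximal ideal again written $\fp$ and normalized valuation $v$. Let $\phi$ be the eigenform corresponding to $f$ on an Eichler order of level $N_2$ in the definite algebra of discriminant $N_1$. Scale $\phi$ so that its values lie in $\Q(f)$ and have minimal valuation $0$. Put
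\[ n=\min_{\ell\nmid N}v(a_\ell-\ell-1),\qquad \nu=\min_{x,y}v(\phi(x)-\phi(y)). \]
Then $0\le\nu\le n$, and Martin's assumption is that $\nu>0$. For a class group character $\chi$ of an admissible field, we use his normalization $L^\alg(1,f,\chi)=|P_\chi(\phi)|^2$; see \eqref{eq:gross}.

The answer involves only the modular curve and the $\fp$-adic representation $V$ of $f$. Let $\Omega^+$ be a generator, up to a $\fp$-adic unit, of the real periods of $2\pi if(z)\,dz$ on $X_0(N)$. Let $\Lambda_1\subset V$ be the image of $H_1(X_0(N),O)$. For a Galois stable lattice $\Lambda$, let $d(\Lambda)$ be its distance from $\Lambda_1$ in the Bruhat--Tits tree. Let $c_q(\Lambda)$ be the largest $c$ for which $\Lambda/\fp^c\Lambda$ is unramified at $q$. Set
\[ \tau=\max_\Lambda\Big(\sum_{q|N_1}c_q(\Lambda)-d(\Lambda)\Big),\qquad
\sigma=v\Big(\frac{L(1,f)}{\Omega^+}\Big)-\tau. \]

\begin{thmb}
For every Eisenstein newform $f$ of type $(N_1,N_2)$ with $p\nmid 6N$, the following hold.
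\begin{enumerate}
\item[(i)] $\sigma$ is even or infinite, and $\nu=\max(0,-\sigma/2)$.
\item[(ii)] There is $C\in O$ with $v(C)=\max(0,\sigma)$ such that, for all admissible $K$,
\[ L^\alg(1,f_K)\equiv Ch_K^2 \bmod C\fp^n. \]
\item[(iii)] If $\chi\ne1$, then $v(L^\alg(1,f,\chi))\ge\max(0,-\sigma)$. Equality holds for infinitely many pairs $(K,\chi)$.
\end{enumerate}
\end{thmb}

Thus the congruences of \cite[Theorem B]{Ma} hold for $f$ precisely when $\sigma<0$. The inequality $\nu>0$ was known for prime $N$ \cite{Qu,Em}, and for $N_2=1$ when $f$ is the only congruent newform \cite{Ma}. A congruence as in (ii) with an undetermined constant comes from the modular symbol method of \cite{Mz2,HV}. What we add there is the valuation of $C$.

\begin{corb}
Suppose $N=N_1$ is composite and $f$ has rational coefficients. Then
\[ \sigma=\min_E\, v\Big(\frac{L(1,E)}{\Omega_E\prod_q c_q(E)}\Big). \]
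Here $E$ runs over the isogeny class of $f$, $\Omega_E$ is the real N\'eron period, and the $c_q(E)$ are the Tamagawa numbers.
\end{corb}

Granting the Birch and Swinnerton-Dyer formula, $\phi$ is therefore constant mod $p$ exactly when some $E$ in the class has rank $0$ and a Tate--Shafarevich group whose $p$-part has order less than $|E(\Q)[p^\infty]|^2$.

\begin{exa}
Martin's expectation fails for $p=5$ and $N=N_1=5302=2\cdot11\cdot241$.
\end{exa}

This can be seen directly. The semistable curve $y^2-21xy-22y=x^3-22x^2$ has discriminant $22^5\cdot241$, split reduction at all three bad primes, and the point $(0,0)$ of order 5. It has five points over $\F_3$, so the further point $(-2,-8)$ has infinite order. Hence $L(1,f)=0$ by Kolyvagin's theorem. The field $\Q(\sqrt{-163})$ is admissible and has class number 1, so \eqref{eq:gross} shows that one value of $\phi$ is $0$.

In fact there are levels at which the assumption holds for no form at all.

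\begin{thmc}
For every $p\ge5$ there are infinitely many products $N$ of three distinct primes with the following property. Eisenstein newforms of type $(N,1)$ exist, but all of them have $\nu=0$.
\end{thmc}

Our results do not cover $p=2,3$ or levels that are not squarefree. Theorem B is proved only over $\Q$ and for $p\nmid N$.

After preliminaries in Section 1, we prove Theorem A in Section 2. The mass formula gives a lower bound for the index of an Eisenstein ideal, and a determinant argument shows that oldforms cannot attain this bound. Section 3 contains an auxiliary lemma on class numbers. Sections 4 and 5 compute the norm of $\phi$ by passing through Shimura curves, following Ribet and Takahashi \cite{RT,Ta}. Their formula and that of Pollack and Weston \cite{PW} are exact away from Eisenstein primes, and Pasten \cite{Pa} bounds the error at those primes. To find the exact value, we adapt Vatsal's use of CM points and Ihara's theory \cite{Va}. Theorems B and C are proved in Sections 6 and 7.

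\section{Quaternionic modular forms}

Let $B/F$ be the totally definite quaternion algebra of discriminant $\fN_1$, and let $\cO$ be an Eichler order of level $\fN_2$. Put
\[ \Cl(\cO)=\hat F^\times B^\times\backslash\hat B^\times/\hat\cO^\times. \]
The stabilizer in $B^\times/F^\times$ of a class $x$ has order $w_x$ prime to $p$, because $[F(\zeta_p):F]>2$. By Eichler's mass formula, $\sum w_x^{-1}$ equals $\mu$ up to a power of 2.

The module $M=M(\fN_1,\fN_2)=\Z_p[\Cl(\cO)]$ has the perfect pairing $\langle x,y\rangle=w_x\delta_{xy}$. Let $M^0$ be its degree zero part. We view functions on $\Cl(\cO)$ as linear forms on $M$, and write $[\phi,\phi]=\sum w_x^{-1}\phi(x)^2$.

The Hecke operators $T_\ell$ for $\ell\nmid\fN$ and the Atkin--Lehner involutions $W_\fq$ are self-adjoint. By Jacquet--Langlands, the eigenforms are the quadratic characters of the reduced norm and the transfers of the cusp forms of level $\fN$ that are new at $\fN_1$. If such a cusp form is new at $\fq$, then $W_\fq$ acts on its transfer by $a_\fq$ when $B$ ramifies at $\fq$, and by $-a_\fq$ otherwise. The same sign rule holds on Shimura curves.

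For $K$ as in Theorem A we may assume $\fo_K\subset\cO$. This gives a map $t\mapsto x(t)$ from $\Cl(\fo_K)$ to $\Cl(\cO)$, and we put $P_\chi(\phi)=\sum_t\phi(x(t))\chi(t)^{-1}$. If $\phi$ lies in the representation attached to a newform $f$ and $P_1(\phi)\ne0$, then $L(1,f_K)\ne0$ by Waldspurger \cite{Wa}.

Suppose $F=\Q$, $f$ has level $N$, and $K$ is admissible of discriminant $-d_K$. Put $u_K=|\fo_K^\times|/2$. Gross's formula, in the form of \cite[Theorem 1.2]{CST}, reads
\begin{equation}\label{eq:gross}
L^\alg(1,f,\chi):=|P_\chi(\phi)|^2=\frac{u_K^2\sqrt{d_K}\,[\phi,\phi]}{8\pi^2(f,f)}\,L(1,f,\chi),
\end{equation}
where $(f,f)=\int_{X_0(N)}|f|^2\,dx\,dy$.

We write $\eps$ for the $p$-adic cyclotomic character.

\section{Newforms congruent to Eisenstein series}

Assume the hypotheses on $p$ in Theorem A, and that $p\mid\Nm\fq+1$ for all $\fq|\fN_2$. Let $\cF$ be a nonempty set of Eisenstein newforms of types $(\fN_1,\mathfrak d)$ with $\mathfrak d|\fN_2$. Let $\T\subset\prod_{f\in\cF}\overline\Q_p$ be the local $\Z_p$-algebra generated by the $T_\ell$ with $\ell\nmid\fN$. Let $I$ be the ideal generated by the $T_\ell-\Nm\ell-1$.

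\begin{prop}\label{prop:index}
We have $\mu\in I$. If no form in $\cF$ has level $\fN$, then $\mu/p\in I$.
\end{prop}

The first assertion follows the method of Ribet and Wiles, as developed in \cite{BC,WWE}. The second is the one that produces newforms.

\begin{proof}
Let $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the product of the Galois representations of the forms in $\cF$. Choose the basis so that a complex conjugation $\iota$ acts as $\mathrm{diag}(-1,1)$. By Chebotarev, $\tr\rho$ takes values in $\T$ and is $\equiv1+\eps\bmod I$. Applying this to $g$ and $\iota g$ shows that $a$ and $d$ take values in $\T$, with $a\equiv\eps$ and $d\equiv1\bmod I$.

Let $\cB$ and $\cC$ be the $\T$-modules generated by the values of $b$ and $c$. They are finitely generated, and they are nonzero in each component by irreducibility. Also $\cB\cC\subset I$, since $b(g)c(g')=a(gg')-a(g)a(g')$.

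For each prime $w\mid p\fN_1$, a decomposition group $G_w$ acts on a line through a character $\psi_w$. If $w|\fN_1$, then $\psi_w=\eps$. Otherwise the forms are ordinary at $w$, and by \cite{Wi1} the character $\eps/\psi_w$ is unramified and sends Frobenius to the unit root of $X^2-T_wX+\Nm w$. In both cases $\psi_w$ takes values in $\T$, equals $\eps$ on inertia, and is $\equiv\eps\bmod I$.

Conjugate $\rho$ by $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ for a general $\beta\in\cB$. This preserves the stated properties of $a,b,c,d$, as well as $c(\iota)=0$. We may then assume that the line at $w$ is spanned by a column vector $(1,z_w)$, so that
\begin{equation}\label{eq:slope}
b(g)z_w=\psi_w(g)-a(g),\qquad c(g)=(\psi_w(g)-d(g))z_w\qquad(g\in G_w).
\end{equation}
Put $\cC'=\cC+\sum_w\T z_w$. This is a faithful $\T$-module. For $\fq|\fN_2$, the image of inertia at $\fq$ is unipotent and procyclic. Let $c_\fq$ be the value of $c$ on a generator, and put
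\[ Y=\cC'\big/\big(I\cC'+\textstyle\sum_\fq\T c_\fq\big). \]

We first bound $Y$. The function $c/\eps$ is a cocycle with values in $Y(-1)$, unramified outside $p\fN_1$. By \eqref{eq:slope}, $z_w$ trivializes it on $G_w$. This gives a map to cohomology with compact support,
\[ \Hom(Y,\Q_p/\Z_p)\longrightarrow H^1_c(\fo_F[1/p\fN_1],\Q_p/\Z_p(-1)). \]
It is injective, because the values of $c$ and the $z_w$ generate $Y$, while $c(\iota)=0$ and $\eps(\iota)=-1$.

By Poitou--Tate duality and Tate's theorem on $K_2$, the target is dual to $K_2(\fo_F[1/p\fN_1])\otimes\Z_p$. The odd part of $|K_2(\fo_F)|$ is that of $w_2(F)\zeta_F(-1)$ by \cite{Wi2}, and $p\nmid w_2(F)$ by hypothesis. The localization sequence now shows that
\begin{equation}\label{eq:Y}
|Y|\prod_{\fq|\fN_2}(\Nm\fq+1)\ \text{ divides }\mu\text{ in }\Z_p.
\end{equation}

Next let $I'\subset\T$ be the ideal generated by $\cB\cC$ and the elements $b(g)z_w$ in \eqref{eq:slope}. Thus $I'\subset\cB\cC'$. Modulo $I'$, the function $a/\eps$ is a character of $p$-power order. It is unramified at $p\fN_1$ by \eqref{eq:slope}, and at $\fq|\fN_2$ because $\Nm\fq\not\equiv1\bmod p$. Since $p\nmid h_F$, it is trivial. Hence $\tr\rho\equiv1+\eps\bmod I'$.

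For $\fq|\fN_2$, the element $\tr\rho(\Frob_\fq)+\Nm\fq+1$ vanishes at the forms ramified at $\fq$, and $c_\fq$ vanishes at the others. So $c_\fq$ is killed by an element of $2(\Nm\fq+1)+\cB\cC'$.

Write $Y=\bigoplus_i\Z/p^{e_i}$. The $c_\fq$, together with lifts of generators of these summands, form a generating set $\{\gamma_j\}$ of $\cC'$. For each $\fq|\fN_2$ we have just found a relation
\begin{equation}\label{eq:row}
2(\Nm\fq+1)c_\fq+\sum_j(\beta_{\fq j}c_\fq)\gamma_j=0,\qquad\beta_{\fq j}\in\cB.
\end{equation}
Each remaining generator satisfies a relation $p^{e_i}\gamma_i\in I\cC'+\sum\T c_\fq$. These relations form a square matrix over $\T$. Its determinant is $0$, since $\cC'$ is faithful.

Split each row \eqref{eq:row} into its two displayed summands and expand the determinant. The term using all the first summands lies in $(|Y|+I)\prod 2(\Nm\fq+1)$. Every other term lies in $I$. So $\mu\in I$ by \eqref{eq:Y}.

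Suppose no form in $\cF$ has level $\fN$. Then $\fN_2\ne1$ and $\prod c_\fq=0$, so the term using all the second summands vanishes. The mixed terms lie in $pI$. As $\T$ is torsion free, we may divide the whole identity by $p$, and we get $\mu/p\in I$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f$ be an Eisenstein newform of type $(\fN_1,\fN_2)$. The trace of $\Frob_\fq$ for $\fq|\fN_2$ gives $-(\Nm\fq+1)\equiv\Nm\fq+1$, so $p\mid\Nm\fq+1$. Proposition \ref{prop:index} with $\cF=\{f\}$ then gives $p\mid\mu$.

Conversely, assume these conditions. If $K$ is given, let $e=\sum_t x(t)\in M$. Otherwise let $e$ be any class. Average $e$ over the Atkin--Lehner group, and project it to the localization of $M$ at the Eisenstein maximal ideal. Its degree is still a unit. Over $\overline\Q_p$ we have an orthogonal decomposition
\[ e=e_0+\sum_{f\in\cF}e_f,\qquad e_f\ne0, \]
where $e_0$ belongs to the trivial representation and $\cF$ is a set of newforms of the kind considered above. Nontrivial quadratic characters do not occur, since $[F(\zeta_p):F]>2$. The mass formula shows that $\langle e_0,e_0\rangle$ is a unit times $\mu^{-1}$.

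Suppose $m\in\Z_p$ maps into $I$. Then some Hecke operator $T$ kills every $e_f$ and multiplies $e_0$ by $m$. Hence $m\langle e_0,e_0\rangle=\langle Te,e\rangle\in\Z_p$, that is, $\mu\mid m$.

If $\cF$ were empty we could take $m=1$, contrary to $p\mid\mu$. If $\cF$ had no form of level $\fN$, we could take $m=\mu/p$ by Proposition \ref{prop:index}. So some $f\in\cF$ has level $\fN$. When $K$ is given, $e_f\ne0$ implies $L(1,f_K)\ne0$.
\end{proof}

\section{Auxiliary quadratic fields}

From now on $F=\Q$ and $p\nmid6N$. We need quadratic fields with class number prime to $p$. Wiles \cite{Wi3} constructs them with the trace formula, under congruence conditions that our primes need not satisfy. We therefore include a variant.

\begin{lem}\label{lem:K}
Let $S_-,S_+$ be disjoint finite sets of primes with $p\notin S_-$. There are infinitely many imaginary quadratic $K$, inert at $S_-$ and split at $S_+$, with $p\nmid h_K$.
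\end{lem}

\begin{proof}
Enlarging the sets excludes any finitely many fields, so it suffices to find one. We may assume $S_-\ne\emptyset$ and $p\in S_+$. Fix a further prime $\ell_0$. By the Chinese remainder theorem, choose a semistable elliptic curve $E/\Q$ such that:
\begin{itemize}
\item its discriminant has valuation 1 at each prime of $S_-\cup\{\ell_0\}$;
\item at $q\in S_+$ it has good reduction, with $a_q\in\{1,2\}$ and $a_q\not\equiv\pm(q+1)\bmod p$;
\item some Frobenius element acts irreducibly on $E[p]$.
\end{itemize}
Then $\bar\rho=E[p]$ has image $\GL_2(\F_p)$.

There is a squarefree multiple $N'$ of the conductor of $\bar\rho$, prime to $S_+$, such that exactly one newform $g\in S_2(N')$ lifts $\bar\rho$. For $p>5$ this is the theorem of Khare and Ramakrishna \cite[Theorem 1]{Kh}. We recall the argument, which also covers $p=5$ here. The minimal Selmer group of $\Ad^0\bar\rho$ and its dual have the same dimension. Restriction to a Borel subgroup shows that $H^1(\GL_2(\F_p),\Ad^0)$ and $H^1(\GL_2(\F_p),\Ad^0(1))$ vanish for $p\ge5$. Given a nonzero class in each Selmer group, Chebotarev therefore gives a prime $\ell\not\equiv\pm1\bmod p$, with Frobenius eigenvalues $1$ and $\ell$, at which both classes are nonzero. Imposing the Steinberg condition at $\ell$ lowers both dimensions. After finitely many steps the deformation ring is a quotient of $\Z_p$. It has a modular point by \cite{Ri,DT}.

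Let $B$ be the definite algebra of discriminant $N'$ or $N'/\ell_0$, whichever exists. Define $U=\prod U_q\subset\hat B^\times$ as follows. For $q\in S_-$, let $U_q$ be the preimage in the units of the maximal order of the Sylow $p$-subgroup of $\F_{q^2}^\times/\F_q^\times$. Take Iwahori subgroups at $S_+$, and at $\ell_0$ if $B$ splits there. Take maximal subgroups elsewhere. For $q\in S_-$, choose a unit $\zeta_q\notin U_q$. Let $A$ be the product of the translations by these $\zeta_q$ and the Hecke operators of $\mathrm{diag}(q,1)$ for $q\in S_+$.

Among the forms of level $U$, only $g$ is congruent to $\bar\rho$. Indeed, a nontrivial type of order prime to $p$ at $q\in S_-$ is incompatible with unipotent inertia, and the conditions on $a_q$ exclude Steinberg components at $S_+$. So $A$ has unit trace $\prod_{q\in S_+}a_q(g)$ on the localization at $\bar\rho$. The projector to this localization is a $\Z_p$-linear combination of unramified Hecke operators. Hence $p\nmid\tr(AT_m)$ for some $m$.

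Every $\gamma\in B^\times$ contributing to this trace generates a quadratic field $K$ that is inert at $S_-$ and split at $S_+$. Its contribution is a sum of terms $[\hat K^\times:K^\times U']/|K^\times\cap U'|$ with $U'\subset\hat\fo_K^\times$ open. These terms lie in $h_K\Z_p$, so $p\nmid h_K$ for one of these fields.
\end{proof}

\section{Eisenstein classes on Shimura curves}

Write $N=DR$, where $D$ has an even number of prime factors. Let $X=X_0^D(R)$ be the Shimura curve, $J$ its Jacobian, and $H=T_pJ$. For $q|N$, let $\cX_q$ be the character group of $J$ at $q$, tensored with $\Z_p$. We use the following standard facts, due to Grothendieck, Deligne--Rapoport and \v Cerednik--Drinfeld; see \cite{Ri,Bu,Ta}.

\begin{enumerate}
\item[(S1)] There is a surjection $H\to\cX_q$. Its adjoint under the Weil pairing identifies $\cX_q^\vee(1)$ with the \emph{toric part} $H_q\subset H$. A generator of the $p$-part of tame inertia acts as $1+N_q$, where $N_q$ is the composite $H\to\cX_q\to\cX_q^\vee\to H$ given by the monodromy pairing.
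\item[(S2)] If $q|R$, then $\cX_q=M^0(Dq,R/q)$. Frobenius acts on it as $-W_q$, where $W_q$ is the involution of $X$.
\item[(S3)] If $q|D$, then $\cX_q$ is the saturated $q$-new sublattice of $M(D/q,qR)$. The reduction of $J$ is purely toric, and Frobenius acts on $\cX_q=H/H_q$ as the involution $W_q$ of $X$.
\item[(S4)] If $\ell\nmid N$, the supersingular points of $X$ mod $\ell$ are defined over $\F_{\ell^2}$. They form the basis of $M(D\ell,R)$, and Frobenius $\Phi$ acts on them as $W_\ell$. The reduction of $X_0^D(\ell R)$ consists of two copies of $X$, with each supersingular $x$ glued to $\Phi x$. On these copies the degeneracy maps are $\alpha=(1,\Phi)$ and $\beta=(\Phi,1)$.
\end{enumerate}
The identifications in (S2) and (S3) respect the pairings and the Hecke operators, apart from a change of sign of $W_q$.

In the rest of this section $D>1$. Let $\cO$ be the Eichler order defining $X$, and let $\Gamma=\cO^1$ be its group of norm one units. Then
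\[ \Hom(H,\F_p)=\Hom(J[p],\F_p)=\Hom(\Gamma,\F_p). \]
An element of this space is a \emph{congruence class} if it kills a congruence subgroup of $\Gamma$.

\begin{lem}\label{lem:cong}
The congruence classes have a basis $\{h_q\}$, indexed by the $q|D$ with $q\equiv-1\bmod p$ and the $q|R$ with $q\equiv1\bmod p$. The involution $W_q$ negates $h_q$, and the other involutions fix it. For $r|R$, the class $h_r$ is Galois invariant and does not factor through $\cX_r$.
\end{lem}

\begin{proof}
By strong approximation, the congruence classes are the characters of $\prod\cO_q^1$. Since $p\nmid 6N$, these come from the norm one subgroup of $\F_{q^2}^\times$ for $q|D$, and from the diagonal torus mod $q$ for $q|R$. The involution $W_q$ inverts the factor at $q$ and fixes the others.

The class $h_r$ belongs to the degree $p$ subcover of the covering of level $\Gamma_1(r)$, which is Galois over $\Q$. Over a component of $X$ mod $r$, this subcover is a quotient of an Igusa curve and so is irreducible \cite{Bu}. A class factoring through $\cX_r$ comes from the dual graph, and its covering splits over each component.
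\end{proof}

Suppose $h\in\Hom(J[p],\F_p)$ is fixed by the Frobenius $\Phi$ at a place above $\ell\nmid pN$. Define
\[ h^{(\ell)}:J(\F_{\ell^2})\to\F_p,\qquad h^{(\ell)}(y)=h\big((\Phi^2-1)(y/p)\big). \]
The first half of the next proof is Ihara's argument \cite{Ih}.

\begin{lem}\label{lem:ihara}
Let $S$ consist of all but finitely many primes with a given Frobenius class in a finite Galois extension of $\Q$. Suppose that for each $\ell\in S$ there is a place above $\ell$ at which $h^{(\ell)}$ is defined and kills all differences of supersingular points. Then $h$ is a congruence class.
\end{lem}

\begin{proof}
Let $Y$ be the $\F_p$-torsor on $X_{\overline\F_\ell}$ given by $h$, and choose an isomorphism $\theta:\Phi^*Y\to Y$. For supersingular $x$, the composite $\theta_x\theta_{\Phi x}$ is an element of $\mathrm{Aut}(Y_x)=\F_p$. By unramified class field theory, its values at $x$ and $x'$ differ by $\pm h^{(\ell)}(x-x')=0$.

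On the two components in (S4), $\theta$ and $\theta^{-1}$ identify $\beta^*Y$ with $\alpha^*Y$. Their discrepancy at a node is $\theta_x\theta_{\Phi x}$, which is constant. After translating one of them, they glue. Thus $\alpha^*h=\beta^*h$ on the special fiber, and hence in characteristic 0.

For a finite subset $S'\subset S$, let $\cO[1/S']^1$ act on the product of the Bruhat--Tits trees at $S'$. The units of positive norm in $\cO[1/S']$ are transitive on the vertices, so conjugation transports $h$ to every vertex stabilizer. The equalities $\alpha^*h=\beta^*h$ say that these homomorphisms agree on edge stabilizers. The complex is simply connected, and a cube is a strict fundamental domain by strong approximation. So $\cO[1/S']^1$ is the amalgam of the stabilizers in that cube \cite[II.12]{BH}, and $h$ extends to it. These extensions are compatible, so $h$ extends to $\cO[1/S]^1$.

Prasad and Rapinchuk \cite{PR} prove that the $S$-congruence kernel of a simply connected simple group of inner type is trivial for such a set $S$. They assume that $S$ contains no anisotropic prime, which holds here, and that the group satisfies the Margulis--Platonov conjecture, which for quaternion algebras is a theorem of Margulis. Hence $h$ kills a congruence subgroup.
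\end{proof}

\begin{prop}\label{prop:toric}
Let $j\in\{0,1\}$. If $h:H\to\F_p(j)$ is Galois equivariant and kills $H_q$ for all $q|D$, then $h$ is a congruence class.
\end{prop}

\begin{proof}
Assume $h\ne0$. By Lemma \ref{lem:K}, choose $K$ with $d_K>4$ and $p\nmid h_K$, inert at $D$ and split at $pR$. Choose an inert prime $\lambda>pN$ with $\lambda\not\equiv-1\bmod p$. Write $K[c]$ for the ring class field of conductor $c$. An inert prime not dividing $c$ splits completely in $K[c]/K$.

The group $G_k=\Gal(K[\lambda^k]/K)$ has order prime to $p$. Let $\Delta_k=\Gal(K[\lambda^k]/K[\lambda^{k-1}])$. For large $k$, this group has order $\lambda$, lies in the decomposition group of every prime above $\lambda pR$, and fixes $K[\lambda^k]\cap K(J[p])$. Fix such a $k$ and a CM point $P\in X(K[\lambda^k])$ of conductor $\lambda^k$. We claim that
\begin{equation}\label{eq:CM}
h\text{ kills the Kummer class of }P-\delta P\text{ over }K[\lambda^k],\text{ for all }\delta\in\Delta_k.
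\end{equation}

Let $\chi$ be a character of $G_k$ that is nontrivial on $\Delta_k$. Put
\[ A=J(\overline\Q)\otimes\Z_p[\chi],\qquad U=\F_p(j)\otimes\Z_p[\chi], \]
with $G_K$ acting on the second factors through $\chi$. The point $y=\sum_{g\in G_k}\chi(g)gP$ lies in $A^{G_K}$. Let $\kappa\in H^1(K,U)$ be the image under $h$ of its Kummer class. Since $p\nmid|G_k|$, the claim follows if $\kappa=0$ for all such $\chi$. Suppose $\kappa\ne0$. We reach a contradiction by Kolyvagin's method \cite{Gr,Ne}.

\emph{A dual class.} Let $U^*$ be the Cartier dual of $U$. We count dimensions over the residue field of $\Z_p[\chi]$. At primes above $\lambda pR$, both $U$ and $U^*$ are locally nontrivial. So their local $H^1$ vanishes above $\lambda R$, and has dimension 1 at each of the two primes above $p$.

For $q|D$, the map $h$ factors through $\cX_q$. So $G_{K_q}$ acts trivially on $U$, and $H^2(K_q,U^*)$ has dimension 1. By the global Euler characteristic formula and Poitou--Tate duality, the classes in $H^1(K,U^*)$ unramified outside $\lambda pN$ form a space of dimension at least $1+\#\{q|D\}\ge3$. Choose a nonzero such class $s$ that is trivial above $p$.

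\emph{An auxiliary prime.} Put $L=K[\lambda^k](J[p])$. A generator of $\Delta_k$ lifts to a central element $z\in\Gal(L/K)$ acting trivially on $J[p]$. It acts on $U$ and $U^*$ by scalars of order $\lambda$. Hence $\kappa$ and $s$ restrict to nonzero homomorphisms on $G_L$.

Complex conjugation $\iota$ inverts $z$. So $g\mapsto\kappa(g)$ and $g\mapsto\kappa(\iota g\iota)$ are eigenvectors for conjugation by $z$ with different eigenvalues. Their sum $g\mapsto\kappa((\iota g)^2)$ is therefore nonzero, and the same holds for $s$. A group is not the union of two proper subgroups. So Chebotarev gives a prime $\ell\nmid\lambda pN$, with Frobenius $\Phi$ equal to $\iota$ on $L$, such that $\kappa(\Phi^2)\ne0$ and $s(\Phi^2)\ne0$. This $\ell$ is inert in $K$, and $p\mid\ell+1$. Moreover $T_\ell=\Phi+\ell\Phi^{-1}$ kills $J[p]$, so $T_\ell=pT'$ with $T'\in\mathrm{End}(J)$.

\emph{A derivative class.} There is a CM point $P'$ over $K[\lambda^k\ell]$ with trace $T_\ell P$ to $K[\lambda^k]$. At every place above $\ell$, it reduces to the Frobenius image of $P$ \cite[\S4]{Ne}. Let $K'/K$ be the subextension of degree $p$ in $K[\lambda^k\ell]$, with Galois group $\langle t\rangle$. It is ramified exactly at $\ell$. The trace $y'\in A$ of $P'\otimes1$ to $K'$ satisfies
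\[ \mathrm{Tr}_{K'/K}\,y'=T_\ell y,\qquad y'\equiv\tfrac{\ell+1}p\,\Phi y\bmod\ell. \]
Put $y''=\sum_{i=1}^{p-1}it^iy'$. Then $(t-1)y''=p(y'-T'y)$. The action of $z$ shows that $A^{G_{K'}}$ has no $p$-torsion. Fix a $p$-th part $y''/p\in A$, and define the cocycle
\[ \kappa'(g)=(g-1)(y''/p)-\tfrac1p(g-1)y''\in A[p]\qquad(g\in G_K), \]
where the last division takes place in $A^{G_{K'}}$. It is unramified outside $\ell\lambda pN$.

If $g$ lies in inertia at $\ell$ and maps to $t$, then reduction mod $\ell$ gives
\[ \kappa'(g)=-((\ell+1)\Phi-T_\ell)(y/p)=-\ell\Phi^{-1}(\Phi^2-1)(y/p). \]
Thus $h(\kappa'(g))=\pm\kappa(\Phi^2)\ne0$, and $h\kappa'$ is ramified at $\ell$.

At $q|D$, the class $\kappa'$ is the Kummer class of an element of $J(K_q)\otimes\Z_p[\chi]$. Over $K_q$, the variety $J$ is the quotient of a split torus by a constant lattice. So its points lift to the torus, and their Kummer classes come from $H_q$. Hence $h\kappa'$ is trivial at $q$.

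It follows that $h\kappa'\cup s$ has a nonzero local invariant at $\ell$ and nowhere else. This contradicts the reciprocity law and proves \eqref{eq:CM}.

\emph{Supersingular points.} Now let $\ell\nmid\lambda N$ be any inert prime with $\ell\equiv1\bmod p$, so that $h^{(\ell)}$ is defined. Fix a CM point $P_0$ of conductor 1. The points $\lambda$-power isogenous to $P_0$ are parametrized by the tree of $\mathrm{PGL}_2(\Q_\lambda)$, rooted at $P_0$. Vertices of depth $k$ have conductor $\lambda^k$, and $\Delta_k$ permutes those with a common parent transitively.

Reduction mod $\ell$ is the quotient of this tree by a cocompact group. By strong approximation, the vertices of even depth reach every supersingular point. The function $P\mapsto h^{(\ell)}(P-P_0)$ is invariant under the cocompact group. By \eqref{eq:CM}, it takes equal values at deep vertices with a common parent.

Take any two vertices at distance 2. A third branch at their midpoint contains translates of the root arbitrarily far out. So some translate of the pair is deep and has a common parent. The function is therefore constant on the vertices of even depth, and Lemma \ref{lem:ihara} applies.
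\end{proof}

\section{The norm of the quaternionic eigenform}

Let $f$ and $\phi$ be as in Theorem B. Write the class of $2\pi if(z)\,dz$ on $X_0(N)$ as $\Omega^+\lambda^++i\Omega^-\lambda^-$. Here $\lambda^\pm$ are eigenclasses for complex conjugation, with values in $\Q(f)$ of minimal valuation 0. By the Riemann bilinear relation,
\begin{equation}\label{eq:delta}
\delta:=\lambda^+\cup\lambda^-=\pm\frac{4\pi^2(f,f)}{\Omega^+\Omega^-}.
\end{equation}

\begin{prop}\label{prop:norm}
We have $v([\phi,\phi])=v(\delta)-\tau+2\nu$.
\end{prop}

\begin{proof}
We enlarge $O$ so that the square roots used below exist, keeping the normalization of $v$. Write $k$ for its residue field, and $\varpi^x$ for an element of valuation $x$. Call a divisor of $N_1$ even or odd according to its number of prime factors.

\emph{Lattices.} Give $V$ the symplectic form $\langle\ ,\ \rangle$ coming from $X_0(N)$. For even $D$, identify the $f$-part of the rational Tate module of $X_0^D(N/D)$ with $V$, respecting the Galois actions and the symplectic forms. Let $\Lambda_D\subset V$ be the orthogonal projection of $H\otimes O$. For $q|N_1$, write $N_q=\langle u_q,\cdot\rangle u_q$ with $u_q\in V$.

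For odd $D'$, let $\xi$ be the eigenform on $M(D',N/D')$ attached to $f$ with $[\xi,\xi]=1$. Let $y(D')$ be the valuation of $\xi(M^0)$. Then
\begin{equation}\label{eq:y}
y(N_1)=\nu-\tfrac12v([\phi,\phi]).
\end{equation}
If $D'\ne N_1$, some $W_r$ negates $\xi$, so $y(D')$ is also the valuation of $\xi(M)$.

Identify the $f$-line in $\cX_q$ with the coefficient field by a vector of norm 1. By (S1), the map $H\to\cX_q$ then becomes $\langle u_q,\cdot\rangle$ on $V$, and its adjoint becomes $1\mapsto u_q$, up to units. In (S3), $\cX_q^\vee$ is the orthogonal projection of the unimodular lattice $M$. So for even $D$ we obtain
\begin{align}
v(\langle u_r,\Lambda_D\rangle)&=y(Dr)&&(r\mid N_1/D),\label{eq:up}\\
\text{the image of $H_q\otimes O$ in $V$}&=O\,\varpi^{y(D/q)}u_q&&(q\mid D).\label{eq:down}
\end{align}

Let $e_\pm$ be a symplectic basis of eigenvectors for complex conjugation, chosen so that $\Lambda_1=\varpi^{m_1}(Oe_++Oe_-)$. Then $m_1=-v(\delta)/2$. The stable lattices have the form
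\[ \Lambda(m,s)=\varpi^{m-s}Oe_++\varpi^{m+s}Oe_-, \]
where $s$ lies in a closed interval $\Sigma$ containing $0$. This interval is bounded because $V$ is irreducible. Write $u_q=u_q^+e_++u_q^-e_-$, and put
\[ F_q(s)=\min\big(v(u_q^+)+s,\ v(u_q^-)-s\big). \]
For $\Lambda=\Lambda(m,s)$, the vector $\varpi^{m-F_q(s)}u_q$ is primitive in $\Lambda$, and
\[ v(\langle u_q,\Lambda\rangle)=m+F_q(s),\qquad c_q(\Lambda)=2F_q(s),\qquad d(\Lambda)=2|s|. \]

For any $D|N_1$, define
\[ G_D(s)=m_1-|s|+\sum_{q|D}F_q(s),\qquad g(D)=\max_{s\in\Sigma}G_D(s). \]
The function $G_D$ is concave and piecewise linear. Its break points in $\Sigma$ and the ends of $\Sigma$ correspond to lattices defined over the original ring $O$. Hence $2g(N_1)=\tau-v(\delta)$. By \eqref{eq:y}, we must show that $y(N_1)=g(N_1)$.

If $D$ is even, all slopes of $G_D$ are odd, so $G_D$ has a unique maximum point $s_D$. Each $F_q$ has slopes $\pm1$, so $s_D$ also maximizes $G_D\pm F_q$. Thus, for $r\mid N_1/D$ and $q|D$,
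\begin{equation}\label{eq:g}
g(Dr)=g(D)+F_r(s_D),\qquad g(D/q)=g(D)-F_q(s_D).
\end{equation}
Put $\Lambda'_D=\Lambda(g(D),s_D)$. Then $\Lambda_1'=\Lambda_1$, and $v(\langle u_r,\Lambda'_D\rangle)=g(Dr)$.

For even $D>1$, we claim that the vectors $\varpi^{g(D/q)}u_q$ with $q|D$ generate $\Lambda_D'$ as a Galois module. They are primitive in $\Lambda'_D$ by \eqref{eq:g}. So it suffices to see that they do not all lie in one stable line of $\Lambda'_D\otimes k$. The only candidates are the two eigenlines of complex conjugation. The plus line is stable only if $s_D<\max\Sigma$. In that case $G_D$ decreases to the right of $s_D$. Its slope is a sum of an odd number, at least three, of terms $\pm1$. So some $F_q$ decreases there, which says that the $q$-th vector is not in the plus line. The minus line is treated in the same way.

\emph{Induction.} We now show that $\Lambda_D=\Lambda_D'$ for every even $D$ with $N_1/D$ composite. By \eqref{eq:up}, this gives $y(Dr)=g(Dr)$.

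Let $D>1$ be even, and assume the assertion for its proper even divisors. Then $y(D/q)=g(D/q)$ for all $q|D$. By \eqref{eq:down} and the claim, $\Lambda'_D$ is the Galois submodule of $\Lambda_D$ generated by the toric parts at the primes of $D$.

A simple quotient of $Z=\Lambda_D/\Lambda'_D$ gives an equivariant map $H\to k(j)$, with $j\in\{0,1\}$, that kills these toric parts. By Proposition \ref{prop:toric}, it is a $k$-linear combination of congruence classes. Its Atkin--Lehner signs are those of $f$, which are $-1$ exactly at the primes of $N_1/D$. If $N_1/D$ is composite, Lemma \ref{lem:cong} forces $Z=0$. This completes the induction.

\emph{The last prime.} If $N_1$ is prime, then \eqref{eq:up} with $D=1$ finishes the proof. Suppose $N_1$ is composite. Up to homothety, exactly one stable lattice reduces to a nonsplit extension of $k$ by $k(1)$; it lies at an end of $\Sigma$. This extension is flat at $p$, so its Kummer class lies in $\Z[1/N]^\times\otimes k$. It is therefore ramified at some $q_1|N$. We have $q_1|N_1$, because for $q|N_2$ Frobenius acts on the image of $N_q$ by $-q$, whereas it acts on $k(1)$ by $q$.

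Choose a prime $r|N_1$ with $r\ne q_1$, and put $D=N_1/r$. By the argument above, any simple quotient of $Z$ is given by $h_r$, which is Galois invariant. If $Z\otimes k$ had dimension 2, it would be the nonsplit extension just considered. This is impossible, since $Z$ is unramified at $q_1$.

So $Z$ is cyclic over $O$. Since $h_r$ does not factor through $\cX_r$, the module $Z$ is generated by the image of $\ker(H\to\cX_r)$. That image is killed by $\langle u_r,\cdot\rangle$. Hence
\[ y(N_1)=v(\langle u_r,\Lambda_D\rangle)=v(\langle u_r,\Lambda'_D\rangle)=g(N_1). \qedhere \]
\end{proof}

\section{Twisted central $L$-values}

Let $H=T_pJ_0(N)$. Let $\fm$ be the maximal ideal attached to $f$ in the $\Z_p$-algebra generated by the $T_\ell$ and the $W_q$. We use the following known fact:
\begin{equation}\label{eq:mult}
(H/\fm H)^-\text{ has dimension }1.
\end{equation}
Indeed, this dimension is that of the \'etale part of $J_0(N)[\fm]$ at $p$. That part embeds in the space of mod $p$ cusp forms killed by $\fm$ \cite[II.14]{Mz1}, which is a line by the $q$-expansion principle of \cite[\S2]{Oh}.

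Let $K$ be admissible, with quadratic character $\eta$, and write $d=d_K$. For $b\in(\Z/d)^\times$, choose $\gamma_b=\left(\begin{smallmatrix}*&b\\Nc_b&d\end{smallmatrix}\right)\in\Gamma_0(N)$. Put $z_K=\sum_b\eta(b)[\gamma_b]\in H^-$. Birch's formula gives
\begin{equation}\label{eq:birch}
\lambda^-(z_K)=\pm\sqrt d\,L(1,f\otimes\eta)/\Omega^-,
\end{equation}
with a sign independent of $K$. The next lemma is Mazur's calculation \cite{Mz2}, carried out at our level; compare \cite{HV}.

\begin{lem}\label{lem:odd}
There is $u\in O^\times$ such that $u_K^2\lambda^-(z_K)\equiv uh_K^2\bmod\fp^n$ for all admissible $K$.
\end{lem}

\begin{proof}
For $e|N$, let $w(e)=\prod_{q|e}(-a_q)$. Note that $w(e)=\eta(e)$. Let $E_2$ be the weight 2 Eisenstein series of level 1 with constant term $-\frac1{24}$. The series $E(z)=\sum_{e|N}w(e)eE_2(ez)$ has eigenvalues $\ell+1$, the same Atkin--Lehner signs as $f$, and constant terms $\pm\mu/2$. For $\gamma=\left(\begin{smallmatrix}*&b\\Nc&d\end{smallmatrix}\right)$ with $d>0$, the transformation law of Dedekind's eta function gives
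\[ \lambda_E(\gamma):=\int_z^{\gamma z}E(z)\,dz=\frac12\sum_{e|N}w(e)s(be,d)\pm\frac{\mu(b+c)}{2d}\ \in\ \tfrac1{24}\Z, \]
where $s$ is the Dedekind sum.

By Proposition \ref{prop:index}, $\mu\in\fp^n$. So $\lambda_E\bmod\fp^n$ descends to $X_0(N)$. It is odd and has the eigenvalues of $f$. By \eqref{eq:mult}, we get $\lambda_E\equiv u'\lambda^-\bmod\fp^n$ for some $u'\in O$.

Now $\sum_b\eta(b)s(be,d)=\eta(e)B_{1,\eta}^2$, where $B_{1,\eta}=-h_K/u_K$. Since $Nbc_b\equiv-1\bmod d$, the sums $\sum\eta(b)b/d$ and $\sum\eta(b)c_b/d$ are both $\equiv\pm B_{1,\eta}\bmod\Z$. In particular they are $p$-integral. If $N$ has $t$ prime factors, it follows that
\[ u'\lambda^-(z_K)\equiv2^{t-1}h_K^2/u_K^2\bmod\fp^n. \]
By Lemma \ref{lem:K}, the right side is a unit for some $K$. So $u'$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem B]
Equations \eqref{eq:gross}, \eqref{eq:delta} and \eqref{eq:birch} give
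\[ L^\alg(1,f_K)=\pm\frac{[\phi,\phi]}{2\delta}\cdot\frac{L(1,f)}{\Omega^+}\cdot u_K^2\lambda^-(z_K). \]
By Lemma \ref{lem:odd} and Proposition \ref{prop:norm}, the congruence in (ii) holds with $v(C)=\sigma+2\nu$.

Choose an admissible $K$ with $p\nmid h_K$. Then $2v(P_1(\phi))=\sigma+2\nu$. If $\nu>0$, then $P_1(\phi)$ is congruent to $h_K$ times a unit, so $\sigma=-2\nu$. If $\nu=0$, then $\sigma=2v(P_1(\phi))\ge0$. This proves (i) and (ii).

Let $\chi\ne1$. Subtracting a constant from $\phi$ shows that $v(P_\chi(\phi))\ge\nu$. The map $t\mapsto x(t^{-1})$ differs from $t\mapsto x(t)$ by a translation and an Atkin--Lehner involution. So $P_{\chi^{-1}}(\phi)$ is a root of unity times $P_\chi(\phi)$, and
\[ v(L^\alg(1,f,\chi))=2v(P_\chi(\phi))\ge2\nu. \]
For large $d_K$, the map $\Cl(\fo_K)\to\Cl(\cO)$ is surjective, by the equidistribution theorem of Iwaniec and Duke \cite{Du}. If also $p\nmid h_K$, Fourier inversion gives some $\chi\ne1$ with $v(P_\chi(\phi))=\nu$. Lemma \ref{lem:K} supplies infinitely many such $K$.
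\end{proof}

\begin{proof}[Proof of Corollary 1]
Lemma \ref{lem:K} and Theorem A give a form $f$ with $L(1,f)\ne0$. For this form $C\ne0$, and Theorem B(ii) applies.
\end{proof}

Vatsal \cite{Va} proved that, for squarefree $N$ and odd $p$, every subgroup $\mu_p\subset J_0(N)$ lies in the Shimura subgroup. As in Lemma \ref{lem:cong}, an eigenvector of order $p$ in the Shimura subgroup has exactly one Atkin--Lehner sign $-1$. Therefore
\begin{equation}\label{eq:nomu}
\text{if $N=N_1$ is composite, then $J_0(N)[\fm]$ contains no copy of $\mu_p$.}
\end{equation}

\begin{proof}[Proof of Corollary 2]
By \eqref{eq:nomu}, the optimal curve contains no $\mu_p$. So $\Lambda_1$ lies at an end of $\Sigma$, and a stable lattice $\Lambda=T_pE$ is reached from it by $d(\Lambda)$ successive quotients by $\Z/p$. Each quotient map is \'etale at $p$, and divides the real period by $p$ up to a unit. The Manin constant is prime to $p$, by a theorem of Mazur. Hence $v(\Omega^+/\Omega_E)=d(\Lambda)$. Finally, $v(c_q(E))=c_q(\Lambda)$ by the theory of the Tate curve.
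\end{proof}

\section{Levels without a quaternionic congruence}

We now prove Theorem C. Choose a prime $r$ with $p\,\|\,r-1$. Choose a prime $q\not\equiv0,\pm1\bmod p$ that is a $p$-th power mod $r$. We take $N=rq\ell$, where $\ell\not\equiv0,\pm1\bmod p$ is a third prime. Then $p\,\|\,\mu$, so Eisenstein newforms of type $(N,1)$ exist.

Write $M=M(N,1)$. Let $I$ be the ideal generated by the $T_a-a-1$ for primes $a\nmid N$. On each curve or module, let $\fm$ be the ideal generated by $p$, by $I$, and by the sign conditions of a form with all $a_{q'}=1$ at the primes $q'$ of the level.

\begin{lem}\label{lem:cyclic}
For every such $\ell$, the space $M^0/\fm M^0$ has dimension at most 1.
\end{lem}

\begin{proof}
Let $\bar H=H/\fm H$ for either $X_0(N)$ or $X_0^{q\ell}(r)$. Suppose that $\dim\bar H^-=1$, and let $U$ be the Galois submodule generated by $\bar H^-$. As in Section 2, the diagonal entries of the Galois action are $\eps$ and $1$ mod $\fm$, and products of opposite off-diagonal entries lie in $\fm$. So $U^+$ and $\bar H/U$ are trivial Galois modules, and the extension $U$ gives an injection
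\[ \Hom(U^+,\F_p)\to H^1(\Q,\F_p(-1)). \]
The classes in its image are trivial at $p$ by ordinarity. They are unramified at $q$ and $\ell$, since these primes are $\not\equiv\pm1\bmod p$. By Herbrand's theorem, a nonzero such class is ramified at $r$. Hence $U^+=N_r\bar H^-$. In particular, $U^+$ has dimension at most 1 and lies in the image of $H_r$.

For $X_0(N)$ this applies by \eqref{eq:mult}, and $\bar H=U$ by \eqref{eq:nomu}. So $\Frob_\ell$ has the eigenvalue 1 at most once on $\bar H$. By (S2), the module $M^0(\ell,qr)_\fm$ is cyclic. It equals $M(\ell,qr)_\fm$, because $W_q=-1$ on the latter.

Now take $X_0^{q\ell}(r)$. By (S3), the toric part $(H_q)_\fm$ is a quotient of $M(\ell,qr)_\fm$, and its image in $\bar H$ is the part on which $\Frob_q$ has eigenvalue $q$. Hence $\dim\bar H^-=1$, and the first paragraph applies again.

A linear form on $\bar H/U$ is Galois invariant. It kills $H_q$ and $H_\ell$, since Frobenius acts on their images by $q$ and $\ell$. By Proposition \ref{prop:toric} and Lemma \ref{lem:cong}, it is a multiple of $h_r$. So the image of $\ker(H\to\cX_r)$ in $\bar H$ surjects onto $\bar H/U$. This image also contains $U^+$. It therefore has codimension at most 1, and $\cX_r=M^0$.
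\end{proof}

\begin{lem}\label{lem:proper}
For infinitely many such $\ell$, we have $IM_\fm\ne M^0_\fm$.
\end{lem}

\begin{proof}
Since $r\equiv1\bmod p$ and $q$ is a $p$-th power mod $r$, a theorem of Ribet \cite[\S2]{Yo} gives a newform of level $rq$ with $a_r=a_q=1$ that is Eisenstein mod $\fp$. Let $X=X_0^{rq}(1)$, with Jacobian $J$. Choose $K$ inert at $rq$ and split at $p$, with $p\nmid h_K$. The trace of a CM point is a $K$-rational divisor $z$ of degree $h_K$.

By the Mordell--Weil theorem, $L=K(p^{-1}J(K))$ is a finite Galois extension of $\Q$. Choose $\gamma\in\Gal(L/\Q)$ of order prime to $p$ that is nontrivial on $K$ and generates $\Gal(\Q(\zeta_p)/\Q)$. Ribet's newform provides a nonzero $h\in\Hom(J[p],\F_p)$ that is killed by $\fm$ and fixed by $\gamma$. Both Atkin--Lehner signs of $h$ are $+1$, so $h$ is not a congruence class.

By Lemma \ref{lem:ihara}, there are infinitely many $\ell$ with Frobenius $\gamma$ for which $h^{(\ell)}$ is nonzero on the supersingular divisors of degree zero, that is, on $M^0$. These primes satisfy $\ell\not\equiv\pm1\bmod p$. The linear form $h^{(\ell)}$ on $M^0$ is killed by $\fm$, since $W_\ell$ acts as Frobenius.

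For $y\in J(K)$, the map $g\mapsto h((g-1)(y/p))$ is a homomorphism on $\langle\gamma^2\rangle$. This group has order prime to $p$, so $h^{(\ell)}(y)=0$. Now for $T\in I$ and $x\in M$, write
\[ h_K\,Tx=T\big(h_Kx-\deg(x)z\big)+\deg(x)\,Tz. \]
The form $h^{(\ell)}$ kills the first term because $h\circ T=0$. It kills the second because $Tz\in J(K)\otimes\Z_p$. So it kills $IM$, but not $M^0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $\ell$ as in Lemma \ref{lem:proper}, the two lemmas give
\[ IM_\fm\subset\fm M^0_\fm=(p,I)M^0_\fm. \]
Let $f$ be any Eisenstein newform of type $(N,1)$. Applying $\phi$ to this inclusion gives $n\ge\min(v(p),n)+\nu$. By Proposition \ref{prop:index}, we have $n\le v(\mu)=v(p)$. Hence $\nu=0$.
\end{proof}

\end{document}
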